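\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{microtype}
\calclayout

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\CP}{\bC P}
\newcommand{\CPb}{\overline{\bC P}{}^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\nr}[1]{\medskip\noindent{{\bf #1}.}}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
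\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic group actions on $S^2\times S^2$]{Rotation numbers and exotic cyclic group actions on $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rotation numbers of all orientation-preserving pseudo-free cyclic group actions on $S^2\times S^2$, smooth or locally linear and of any order. This answers a question of Anvari and Hambleton, and implies that every such action of odd prime power order is smoothable. Smoothings are not unique: for each odd $n\geq 7$, the standard $S^2\times S^2$ carries two smooth $\cy n$-actions with four fixed points which are equivariantly homeomorphic but not equivariantly diffeomorphic. We also find holomorphic actions on $\CP^2\#2\CPb$ with arbitrarily many exotic copies.
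\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
After $S^4$ and $\CP^2$, the next test case for the theory of finite group actions in dimension four is $S^2\times S^2$. Two basic problems are to find the possible representations at the singular points, and to decide whether the smooth and topological classifications agree. Background on both can be found in \cite{AH,Chen,Ed,EE89,EE92,HL,McC,W91}. For $S^2\times S^2$ the first problem is Question 4 in the list of Anvari and Hambleton \cite[\S 2]{AH}. We will answer this question completely, and then show that the two classifications differ.

\medskip
Throughout, $\pi=\cy n$ is a cyclic group of order $n\geq 2$ with a fixed generator $t$, and $\zeta=e^{2\pi i/n}$. All actions are locally linear and preserve orientation.

\begin{definition}
Let $\pi$ act on a closed, oriented, simply-connected $4$-manifold $X$.
\begin{enumerate}
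\item The action is \emph{pseudo-free} if only finitely many points have non-trivial stabilizer.
\item Near a fixed point of a pseudo-free action we have $t\cdot(z_1,z_2)=(\zeta^az_1,\zeta^bz_2)$ in oriented coordinates. The \emph{rotation numbers} $(a,b)$ are units modulo $n$, and we identify $(a,b)$ with $(b,a)$ and $(-a,-b)$. Two fixed points with rotation numbers $(a,b)$ and $(a,-b)$ form a \emph{cancelling pair}.
\item The action is \emph{admissible} if it is pseudo-free and homologically trivial. Every element $g\neq 1$ then has exactly $b_2(X)+2$ fixed points, by the Lefschetz formula, so the action is free away from $X^\pi$.
\end{enumerate}
\end{definition}

The isometries of $H_2(S^2\times S^2;\bZ)$ are $\pm 1$ and $\pm\sigma$, where $\sigma$ exchanges the factors. Our first result lists the rotation numbers in each case.

\begin{thma}
Let $\pi=\cy n$ act pseudo-freely and locally linearly on $S^2\times S^2$.
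\begin{enumerate}
\item[(i)] If $t_*=1$, there are four fixed points, and they form two cancelling pairs
$$\{(a,b),\ (a,-b),\ (c,d),\ (c,-d)\}.$$
\item[(ii)] If $t_*=-1$, then $n=2m$. For $m=1$ the action is free. For $m>1$ there are two singular orbits, both with stabilizer $\la t^2\ra$, where $t^2$ has rotation numbers $(a,b)$ and $(a,-b)$ modulo $m$.
\item[(iii)] If $t_*=\pm\sigma$, then $n=2m$ with $m$ even. There are two fixed points, with the same rotation numbers $(a,b)$, and $b\equiv \pm a+m\pmod n$. There is one further singular orbit, with stabilizer $\la t^2\ra$ and rotation numbers $(a,-b)$ modulo $m$.
\end{enumerate}
Conversely, all of these data are realized by smooth actions on the standard $S^2\times S^2$.
\end{thma}

The data in (i) are realized by smooth \emph{standard models} $X(a,b;c,d;\alpha)$, described in Section \ref{sec:models}. They depend on one more unit $\alpha$ modulo $n$, which cannot be seen in the rotation numbers. We write $X(a,b;\alpha)$ for $X(a,b;a,b;\alpha)$.

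\begin{corollary}\label{cor:smoothable}
If $n$ is an odd prime power, every pseudo-free, locally linear $\cy n$-action on $S^2\times S^2$ is equivariantly homeomorphic to a standard model. In particular, it is smoothable.
\end{corollary}

For these groups the two categories therefore agree on existence. They disagree on uniqueness, and already among the standard models.

\begin{thmb}
Let $n$ be odd, and let $a,b,\alpha,\beta$ be units with $\alpha\beta\equiv ab\pmod n$. The smooth actions $X(a,b;\alpha)$ and $X(a,b;\beta)$ on the standard $S^2\times S^2$ are equivariantly homeomorphic. They are equivariantly diffeomorphic if and only if $\alpha\equiv\pm\beta$, $\pm a$ or $\pm b \pmod n$.

For every odd $n\geq 7$ this gives two cyclic subgroups of order $n$ in $\mathrm{Diff}(S^2\times S^2)$ which are conjugate by a homeomorphism but not by a diffeomorphism.
\end{thmb}

On other rational surfaces one of the actions can be holomorphic, and the number of smoothings is unbounded.

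\begin{thmc}
\textup{(i)} For every odd $n\geq 5$, there are two smooth admissible $\cy n$-actions on $\CP^2\#\CPb$ which are equivariantly homeomorphic but not equivariantly diffeomorphic.

\textup{(ii)} For every $k\geq 2$ and every prime $p>10k$, there are at least $(p-1)/4$ smooth admissible $\cy p$-actions on $\CP^2\#k\CPb$ which are all equivariantly homeomorphic, and no two of which are equivariantly diffeomorphic.

In both cases the smooth structure is the standard one, and one of the actions is holomorphic.
\end{thmc}

\begin{remark}
The new step in Theorem A is Proposition \ref{prop:match}. It starts from the torsion condition of Edmonds and Ewing \cite{EE92}, and shows that the eight rotation numbers agree in pairs up to sign, with no hypothesis on class numbers. The new point in Theorems B and C is that the equivariant Seiberg--Witten equations have walls even on $S^2\times S^2$, where the ordinary equations have none of non-negative dimension, and that an equivariant homeomorphism need not respect the side on which the invariants vanish.
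\end{remark}

Theorem A is proved in Sections \ref{sec:models}--\ref{sec:proofA}. The homeomorphisms come from Section \ref{sec:bundles} and the smooth obstruction from Section \ref{sec:index}. These are combined in Section \ref{sec:proofBC}.

\section{Some motivating questions}\label{sec:questions}
The following three questions place the results in the literature.

\nr{1} Must an action on a small $4$-manifold have the rotation numbers of a standard model?

\medskip
For $\CP^2$ this was proved by Edmonds and Ewing \cite{EE89} from the $G$-signature formula, and for smooth actions by Hambleton and Lee \cite{HL} using instantons (see also \cite{HLM,W91}). The gauge theory extends to definite manifolds, as in \cite{HL95} and the recent work of Baraglia \cite{Bar26}, but it depends on definiteness. For $S^2\times S^2$, McCooey \cite{McC} determined which finite groups act pseudo-freely, and the existence of smooth actions with the data of Theorem A(i) is noted in \cite{AH}.

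\nr{2} Is every pseudo-free, locally linear action smoothable?

\medskip
Kiyono \cite{Kiy} found non-smoothable actions of large prime order on every closed, simply-connected spin $4$-manifold other than $S^4$ and $S^2\times S^2$. Corollary \ref{cor:smoothable} shows that $S^2\times S^2$ is a true exception.

\nr{3} How small can a $4$-manifold with an exotic action be?

\medskip
Exotic orientation-preserving actions have been constructed by Ue \cite{Ue}, Fintushel, Stern and Sunukjian \cite{FSS}, Sung \cite{Sung} and Baraglia \cite{Bar24}, among others. These constructions start from exotic closed manifolds or from exotically knotted branch surfaces. Miyazawa \cite{Miy} found exotic involutions on $\CP^2$ using real Seiberg--Witten theory, which requires an element of order two. In the other direction, Wilczy\'nski \cite{W94} proved that two pseudo-free holomorphic actions on Hirzebruch surfaces are equivariantly diffeomorphic whenever they are equivariantly homeomorphic (see the account in \cite{Chen}). We have found no earlier example in the literature of an exotic pseudo-free action of odd order on a simply-connected $4$-manifold with $b_2\leq 2$.

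Our method has limits. It produces only finite families, and it gives no information about $S^4$ or $\CP^2$.

\section{Standard Models}\label{sec:models}
Let $\bC(a)$ be the representation in which $t$ acts by $\zeta^a$, and let $S^1_a$ be its unit circle. For units $a,b$, the unit sphere $S^4(a,b)$ in $\bC(a)\oplus\bC(b)\oplus\bR$ is an admissible action with one cancelling pair of fixed points.

Let $Z$ be a smooth admissible action and $\alpha$ a unit modulo $n$. A framed embedded loop in $(Z-Z^\pi)/\pi$ representing $t^{1/\alpha}$ lifts to an equivariant embedding $S^1_\alpha\times B^3\to Z$, where $\pi$ acts trivially on $B^3$.

\begin{definition}
Choose such embeddings in $Z$ and $Z'$, one preserving and one reversing orientation. Remove their interiors and identify the two boundaries $S^1_\alpha\times S^2$. The result is a \emph{circle sum} $Z\#_\alpha Z'$. Its \emph{neck class} $A\in H^2(Z\#_\alpha Z';\bZ)$ is the Poincar\'e dual of $\{1\}\times S^2$.
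\end{definition}

If we forget the action, both circles are unknotted. The two pieces are thus $Z\#(D^2\times S^2)$ and $Z'\#(D^2\times S^2)$, glued by a loop of rotations of $S^2$. Hence
\begin{equation}\label{eq:sum}
Z\#_\alpha Z'\cong Z\,\#\,Z'\,\#\,F,
\end{equation}
where $F$ is an $S^2$-bundle over $S^2$ and $A$ is dual to its fibre. The action is homologically trivial, because $t$ has $b_2+2$ fixed points and so has trace $b_2$ on $H_2$.

Suppose that $n$ is odd. Changing one framing by the generator of $\pi_1(SO(3))$ then changes the bundle $F$, while changing both leaves the gluing unaltered. Homotopic loops in a $4$-manifold are isotopic, and reversing both loops replaces $\alpha$ by $-\alpha$. So for $n$ odd, a spin circle sum of two linear spheres is determined by the summands and by $\pm\alpha$.

\begin{example}[Standard models on $S^2\times S^2$]\label{ex:standard}
Let $n$ be arbitrary, and let $a,b,c,d,\alpha$ be units. Choose coprime odd integers $r,s$ with $(\alpha r,\alpha s)\equiv(a,b) \pmod n$. The circle acts on $S^4(a,b)$ with weights $(r,s)$, and $t$ acts as $\zeta^\alpha\in S^1$. A tube around a free orbit is a copy of $S^1_\alpha\times B^3$. Make the same construction in $S^4(c,d)$, and put
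$$X(a,b;c,d;\alpha)=S^4(a,b)\,\#_\alpha\, S^4(c,d).$$
Since $r+s$ is even, the circle in $SO(5)$ lifts to $Spin(5)$. Both halves therefore induce the same spin structure on $S^1\times S^2$, namely the one to which the rotation of $S^1$ lifts. The circle sum is spin, so it is diffeomorphic to $S^2\times S^2$ by \eqref{eq:sum}. It has the rotation numbers of Theorem A(i).
\end{example}

\begin{example}[Hirzebruch surfaces]\label{ex:hirz}
Let $m,m'$ be units. The neighbourhood $S^1_1\times B(\bC(m)\oplus\bR)$ of the first coordinate circle in $S^4(1,m)$ is identified with $S^1_1\times B^3$ by $(z,w,x)\mapsto(z,z^{-m}w,x)$. Its complement is $D^2\times\CP^1$, with weights $1$ and $m$ on the factors. If $r\equiv m'-m\pmod n$, the clutching map $(z,w)\mapsto(z,z^rw)$ is equivariant. Thus the Hirzebruch surface $F_r$ has a holomorphic action which is a circle sum $S^4(1,m)\#_1S^4(1,m')$.

In the same way, the product action on $\CP^1\times\CP^1$ with weights $a$ and $b$ can be cut along the equator of either factor. It is therefore equal to both $X(a,b;a)$ and $X(a,b;b)$ when $n$ is odd.
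\end{example}

\begin{example}[Linear models with $t_*\neq 1$]\label{ex:linear}
Let $n=2m$. Given units $a,b$ modulo $m$, represent them by odd integers. Let $t$ rotate the two factors of $S^2\times S^2$ through $2\pi a/n$ and $2\pi b/n$, and reflect each in its equator. The odd powers of $t$ have no fixed points, and we obtain the data of Theorem A(ii).

If $m$ is even and $a$ is a unit modulo $n$, the map $t(z,w)=(w,\zeta^{2a}z)$ of $\CP^1\times\CP^1$ generates a pseudo-free action with the data of Theorem A(iii) and $b=a+m$. Conjugating by an orientation-reversing diffeomorphism gives $b=-a+m$.
\end{example}

\section{Reidemeister Torsion}\label{sec:torsion}
In this section $n\geq 3$, and $(X,\pi)$ is an admissible action with $b_2(X)=2$. Let $X_0$ be the complement of invariant open balls around the four fixed points, and let $W=X_0/\pi$. We write $\Lambda=\bZ[\pi]$, with the involution $\bar t=t^{-1}$, and put
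$$N=1+t+\dots+t^{n-1},\qquad R=\Lambda/(N),\qquad I=(t-1)\Lambda.$$
The element $1-t$ is not a zero divisor in $R$, and $(1-t^r)/(1-t)$ is a unit of $R$ when $r$ is prime to $n$. Let $r_1,\dots,r_8$ be the inverses modulo $n$ of the eight rotation numbers.

\begin{lemma}\label{lem:torsion}
There is a unit $v\in R$ such that, for some $j$,
$$\prod_{i=1}^8(1-t^{r_i})=\pm t^j(1-t)^8\,v\bar v\quad\text{in }R.$$
\end{lemma}

\begin{proof}
A loop representing $t$ gives a $1$-connected map $S^1\to W$, and $W$ has no cohomology above degree three with any coefficients. Also $\chi(W)=0$. By the usual cell trading \cite{Wall65}, the chain complex of $X_0$ is equivalent to a complex
$$\Lambda^m\xrightarrow{\ d_3\ }\Lambda^m\xrightarrow{\ d_2\ }\Lambda\xrightarrow{\ t-1\ }\Lambda.$$
Since $H_1(X_0)=0$, the image of $d_2$ is $\bZ N$. After an integral change of basis we have $d_2=(N,0,\dots,0)$, with kernel $I\oplus\Lambda^{m-1}$. The action on $H_2(X_0)=\bZ^2$ is trivial and $I/I^2$ is finite, so the surjection $\ker d_2\to H_2(X_0)$ factors through $\bZ^{m-1}$. After a further integral change of basis, the image of $d_3$ is $I\oplus I\oplus I\oplus\Lambda^{m-3}$.

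We can therefore write $d_3=DM$, where $D=\diag(t-1,t-1,t-1,1,\dots,1)$. The maps $DM$ and $D$ have the same image, and $\ker D\subset N\Lambda^m$. Hence $M$ is surjective over $R$, and $\det M$ is a unit of $R$. The complex is acyclic over $\bQ\otimes R$, with torsion $(t-1)\det d_3$. A chain equivalence changes the torsion only by a unit of $\Lambda$, so the Reidemeister torsion of $W$ is $\tau(W)=(t-1)^4v$ for a unit $v\in R$.

Milnor's duality theorem \cite{Mil62} gives $\tau(\bd W)=\pm t^j\tau(W)\overline{\tau(W)}$. It applies here because compact topological manifolds satisfy simple Poincar\'e duality \cite[Essay III]{KS}. Finally, $\bd W$ consists of four lens spaces, and its torsion is $\prod(t^{r_i}-1)$.
\end{proof}

\begin{proposition}\label{prop:match}
The eight rotation numbers can be divided into four pairs so that the two numbers in each pair are congruent up to sign modulo $n$.
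\end{proposition}

\begin{proof}
It is enough to match the $r_i$. If $r_i\equiv\pm r_l$, then $(1-t^{r_i})(1-t^{r_l})$ has the form $\pm t^j(1-t)^2w\bar w$ with $w$ a unit of $R$, and we can cancel this pair in Lemma \ref{lem:torsion}. Suppose that numbers $r_1,\dots,r_{2q}$ remain, pairwise distinct up to sign, with $1\leq q\leq 4$. Then
\begin{equation}\label{eq:P}
P:=\prod_{i=1}^{2q}(1-t^{r_i})=\pm t^j\eta\bar\eta,\qquad \eta=(1-t)^qv,
\end{equation}
for some $j$ and some $v\in\Lambda$ which has an inverse $v'$ modulo $N$. Both sides have augmentation zero, so \eqref{eq:P} holds in $\Lambda$.

\medskip\noindent\emph{A second identity.}
The element $(1+t)^qv(t^2)v'(t)$ has augmentation congruent to $2^q$ modulo $n$. Add a multiple of $N$ to obtain $\mu\in\Lambda$ with $\mu(1)=2^q$. We claim that
\begin{equation}\label{eq:Q}
Q:=\prod_{i=1}^{2q}(1+t^{r_i})=t^j\mu\bar\mu.
\end{equation}
Both sides equal $4^q$ at $t=1$. At any other $n$th root of unity $\xi$ we have $\mu(\xi)=\eta(\xi^2)/\eta(\xi)$, and so $Q(\xi)=P(\xi^2)/P(\xi)=\xi^j|\mu(\xi)|^2$. This proves \eqref{eq:Q}.

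\medskip\noindent\emph{Counting subsets.}
Let $\cS$ be the family of subsets $S\subset\{1,\dots,2q\}$ with $\sum_{i\in S}r_i\equiv j\pmod n$. Write $\mu=\sum\mu_lt^l$ and $\eta=\sum\eta_lt^l$. Comparing coefficients of $t^j$ in \eqref{eq:Q} and \eqref{eq:P} gives
\begin{equation}\label{eq:count}
|\cS|=\sum\mu_l^2\geq\sum\mu_l=2^q,\qquad \sum_{S\in\cS}(-1)^{|S|}=\pm\sum\eta_l^2\neq 0.
\end{equation}
Comparing \eqref{eq:P} with its conjugate at $t=\zeta$ shows that $\sum r_i\equiv 2j$. Thus $\cS$ is closed under taking complements.

Two distinct members of $\cS$ differ in at least three places, since $r_i\not\equiv 0$ and $r_i\not\equiv\pm r_l$. This already excludes $q=1$. Moreover, two members which are neither equal nor complementary differ in $d$ places, where
$$3\leq d\leq 2q-3.$$
By \eqref{eq:count} there are at least $2^{q-1}$ complementary pairs, so $q\neq 2$. If $q=3$, members of three different pairs would be at mutual distance $3$. This is impossible, because two of them have the same parity. Therefore $q=4$.

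\medskip\noindent\emph{A determinant.}
There are now at least eight complementary pairs, and by \eqref{eq:count} the numbers of even and odd pairs differ. We can thus choose $S_1,\dots,S_8\in\cS$ from different pairs so that the first $h$ have one parity and the rest have the other, with $0\leq h\leq 3$. Let $\varepsilon_l\in\{\pm1\}^8$ be the vector with entry $+1$ exactly on $S_l$, and let $H$ be the matrix with these rows. Two different rows have inner product $0$ if the parities agree, and $\pm 2$ otherwise. Hence
$$HH^T=\begin{pmatrix}8\cdot 1_h&2U\\ 2U^T&8\cdot 1_{8-h}\end{pmatrix},\qquad (\det H)^2=2^{24-4h}\det T,$$
where $U$ has entries $\pm1$ and $T=16\cdot 1_h-UU^T$. The trace of $UU^T$ is $h(8-h)\leq 15$, so $T$ is positive definite. Its diagonal entries are $8+h$, and so $0<\det T\leq(8+h)^h$.

The integral matrix with rows $\varepsilon_1$ and $(\varepsilon_l-\varepsilon_1)/2$, for $2\leq l\leq 8$, annihilates the vector $(r_1,\dots,r_8)$ modulo $n$. Since $r_1$ is a unit, $n$ divides its determinant $\Delta=2^{-7}\det H$, where
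$$\Delta^2=2^{10-4h}\det T\neq 0.$$
For $h=0$ and $h=1$ we get $|\Delta|=32$ and $|\Delta|=24$. For $h=2$ the number $|\Delta|$ is even and at most $20$, and for $h=3$ it is at most $18$. On the other hand, the $\pm r_i$ are sixteen distinct units modulo $n$. This leaves only $n=17$ and $n=32$.

In these two cases the $\pm r_i$ are all of the units, so $|P(\zeta)|^2=\Phi_n(1)$ is $17$ or $2$. By \eqref{eq:P}, the number $\eta(\zeta)\overline{\eta(\zeta)}$ equals $\sqrt{17}$ or $\sqrt 2$. But all of its Galois conjugates are positive, which is a contradiction.
\end{proof}

\section{The proof of Theorem A}\label{sec:proofA}
Let $\xi$ range over the $n$th roots of unity other than $1$, and put
$$u_x=u_x(\xi)=\frac{\xi^x+1}{\xi^x-1},\qquad\text{so that}\quad u_{-x}=-u_x,\quad 1-u_x^2=\frac{4}{|\xi^x-1|^2}.$$
These numbers are purely imaginary, and $u_x(\zeta)$ determines $x$ modulo $n$. In the $G$-signature formula for $t^l$, an isolated fixed point of $\pi$ with rotation numbers $(a,b)$ contributes $u_au_b$, evaluated at $\xi=\zeta^l$. The formula is valid for locally linear actions (see \cite[Chapter 14B]{Wall} and \cite[\S 3]{AH}). We need two classical facts.

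\begin{lemma}[Franz \cite{Franz}; see {\cite[\S 12]{Mil66}}]\label{lem:franz}
Let $x_1,\dots,x_q$ and $y_1,\dots,y_q$ be units modulo $n$. If $\prod|\xi^{x_i}-1|=\prod|\xi^{y_i}-1|$ for all $\xi$, then $x_i\equiv\pm y_i$ after reordering.
\end{lemma}

\begin{lemma}[Atiyah--Bott {\cite[\S 7]{AB}}]\label{lem:two}
Let $n\geq 3$ and let $a,b,c,d$ be units. If $u_au_b=u_cu_d$ for all $\xi$, then $(a,b)=(c,d)$ as rotation numbers.
\end{lemma}

\begin{proof}
Clearing denominators gives $(t^a+t^b)(1+t^{c+d})=(t^c+t^d)(1+t^{a+b})$ in $\Lambda$. The monomial $t^a$ must occur on the right, so $a\in\{c,d\}$ or $b\in\{-c,-d\}$. Now cancel the common factor at $\xi=\zeta$.
\end{proof}

\begin{proof}[The proof of Theorem \textup{A(i)}]
Let $E_i=u_{a_i}u_{b_i}$ be the contributions of the four fixed points. The $G$-signature formula says that
\begin{equation}\label{eq:gsig}
E_1+E_2+E_3+E_4=0\quad\text{for all }\xi.
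\end{equation}
There is nothing to prove for $n=2$. For $n\geq3$ it suffices to find two terms whose sum vanishes for all $\xi$. The other two then cancel as well, and Lemma \ref{lem:two} applies to both pairs. For $n=3,4$ every term is $\pm u_1^2$ and this is clear, so assume that $n\geq 5$.

Choose a matching as in Proposition \ref{prop:match}. Form a graph with the fixed points as vertices and the matched pairs as edges. Every vertex has valence two, so the graph is a union of cycles. Label each edge with one of its two numbers. Then $E_i=\epsilon_iu_xu_y$, where $x,y$ are the labels at the $i$th vertex and $\epsilon_i=\pm1$. Changing the sign of a label changes $\epsilon_i$ at both ends of the edge.

We first show that $\epsilon:=\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ equals $1$. Take $\xi=\zeta$, and let $\nu$ be a $2$-adic valuation of $\bQ(\zeta)$ with $\nu(2)=1$. For a unit $x$, the value $\nu(\zeta^x-1)$ is $2/n$ if $n$ is a power of $2$, and is $0$ otherwise. Hence $\nu(u_x-1)\geq 3/4$, and the same bound holds for any product of such $u_x$. Since $\sum(E_i-1)=-4$, expanding the product gives $\nu(E_1E_2E_3E_4-1)\geq 3/2$. Also $E_1E_2E_3E_4=\epsilon w^2$ with $\nu(w-1)\geq 3/4$, so that $\nu(w^2-1)\geq 3/2$. Thus $\nu(\epsilon-1)\geq 3/2$, and $\epsilon=1$.

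There are five possibilities for the lengths of the cycles.

\medskip\noindent\emph{Length $4$.}
We can arrange that every $\epsilon_i=1$. If the labels are $a,b,c,d$ in cyclic order, then \eqref{eq:gsig} becomes $(u_a+u_c)(u_b+u_d)=0$. Taking $\xi=\zeta$ gives $c\equiv-a$ or $d\equiv-b$, and two terms cancel.

\medskip\noindent\emph{Lengths $3,1$.}
We can arrange that all the $\epsilon_i$ are equal, so that $u_au_b+u_bu_c+u_cu_a+u_d^2=0$. The identity
$$u_au_b+u_bu_c+u_cu_a+1=\frac{4(\xi^{a+b+c}-1)}{(\xi^a-1)(\xi^b-1)(\xi^c-1)}$$
then gives
$$|\xi^{a+b+c}-1|\,|\xi^d-1|^2=|\xi^a-1|\,|\xi^b-1|\,|\xi^c-1|.$$
The right side never vanishes, so $a+b+c$ is a unit. By Lemma \ref{lem:franz} we may assume that $a,b\in\{\pm d\}$. If $a\equiv-b$, then $u_au_b+u_d^2=0$. If $a\equiv b$, the equation reads $2(u_au_b+u_cu_a)=0$.

\medskip\noindent\emph{Lengths $2,2$.}
Let the cycles be $\{1,2\}$ and $\{3,4\}$. If $\epsilon_1=-\epsilon_2$, then $E_1+E_2=0$. Otherwise $E_1=E_2$ and $E_3=E_4$, so $E_1+E_3=0$.

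\medskip\noindent\emph{Lengths $2,1,1$.}
Again we may assume that $\epsilon_1=\epsilon_2$ on the cycle of length two, and then $\epsilon_3=\epsilon_4$. Up to a common sign, the four terms can be written $-u_au_b$, $-u_au_b$, $u_c^2$, $u_d^2$. As functions of $\xi$, the $u_x$ are permutations of one another, so
$$\sum_\xi(u_a-u_b)^2=\sum_\xi(u_c^2+u_d^2-2u_au_b)=0.$$
Hence $u_a=u_b$. The real vector $u_a^2$ is now the midpoint of $u_c^2$ and $u_d^2$, and all three have the same length. They therefore coincide, and $E_1+E_3=0$.

\medskip\noindent\emph{Lengths $1,1,1,1$.}
Summing over $\xi$ shows that $\sum\epsilon_i=0$, so \eqref{eq:gsig} has the form
$$|\xi^a-1|^{-2}+|\xi^b-1|^{-2}=|\xi^c-1|^{-2}+|\xi^d-1|^{-2}.$$
Choose $\xi$ with $\xi^a=\zeta$. If neither $c$ nor $d$ is $\pm a$, the right side is at most $2|\zeta^2-1|^{-2}$. This is less than $|\zeta-1|^{-2}$ for $n\geq 5$. So two terms cancel.
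\end{proof}

\begin{proof}[The proof of Theorem \textup{A(ii)} and \textup{(iii)}]
Here $t_*$ has order two, so $n=2m$. If $m>1$, part (i) applies to $\la t^2\ra$. Points in the same $\pi$-orbit have the same rotation numbers for $t^2$. Note also that $(a,b)\neq(a,-b)$ modulo $m$ when $m>2$, while all rotation numbers agree when $m=2$.

If $t_*=-1$, the odd powers of $t$ have Lefschetz number zero and hence no fixed points. For $m>1$ the four fixed points of $t^2$ form two orbits, and (ii) follows from (i).

If $t_*=\pm\sigma$, each odd power of $t$ has two fixed points and $g$-signature $\pm2$. An involution with isolated fixed points has $g$-signature zero, so $m$ is even. The fixed set of $t^2$ consists of the two fixed points of $t$ and one more orbit. By (i), their rotation numbers can be written as $(a,b)$ and $(a',b')$ modulo $n$, and $(a,-b)$ modulo $m$, where $a'\equiv a$ and $b'\equiv b\pmod m$. At $\xi=\zeta$ we have
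$$u_au_b+u_{a'}u_{b'}=\pm2,\qquad u_{x+m}=u_x^{-1},\qquad u_x+u_x^{-1}=2u_{2x}.$$
If $(a',b')\equiv(a,b+m)$, then $u_au_{2b}=\pm1$, so $2b\equiv\pm(a+m)\pmod n$. This is impossible, since $a$ is odd and $m$ is even. The case $(a+m,b)$ is symmetric. In the two remaining cases $y=u_au_b$ satisfies $2y=\pm2$ or $y+y^{-1}=\pm2$. Thus $y=\pm1$ and $b\equiv\pm a+m$. It follows that $(a+m,b+m)\equiv\pm(b,a)$, so the two fixed points have the same rotation numbers.

The converse statement of Theorem A was shown in Examples \ref{ex:standard} and \ref{ex:linear}.
\end{proof}

\section{Equivariant Line Bundles}\label{sec:bundles}
From now on $n$ is odd. Let $(X,\pi)$ be admissible, with fixed points $x_i$ and rotation numbers $(a_i,b_i)$. Equivariant line bundles are classified by $H^2_\pi(X;\bZ)$ (see \cite{LMS}). Since $H^3(\pi;\bZ)=0$, every $x\in H^2(X;\bZ)$ is the Chern class of an equivariant line bundle, which is unique up to a character of $\pi$. Its isotropy weights $\lambda(x)=(\lambda_i)$ at the fixed points are well defined up to adding a constant. Put
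$$V=\Big\{(\lambda_i)\ \Big|\ \sum_i\frac{\lambda_i}{a_ib_i}\equiv 0 \pmod n\Big\}\Big/\text{constants},\qquad \la\lambda,\lambda'\ra=\sum_i\frac{\lambda_i\lambda_i'}{a_ib_i}\in\cy n.$$
For $n$ prime, the next lemma is a restatement of results of \cite{AH}.

\begin{lemma}\label{lem:weights}
The map $\lambda\colon H^2(X;\bZ)\otimes\cy n\to V$ is an isomorphism, and $\la\lambda(x),\lambda(y)\ra\equiv x\cdot y\pmod n$.
\end{lemma}

\begin{proof}
Let $L,L'$ be equivariant line bundles with Chern classes $x,y$. Near $x_i$ the bundle $L\oplus L'$ has the equivariant section $(z_1^r,z_2^s)$, where $r,s>0$ satisfy $ra_i\equiv\lambda_i$ and $sb_i\equiv\lambda'_i$. Its zero has index $rs$. The relative Euler number over the free part is a multiple of $n$, so $x\cdot y\equiv\sum\lambda_i\lambda_i'/a_ib_i$. Taking one or both bundles to be $X\times\bC(1)$ shows that $V$ is defined and contains $\lambda(x)$. The map is injective because the intersection form is unimodular, and both groups have order $n^{b_2(X)}$.
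\end{proof}

\begin{example}[Neck classes]\label{ex:neck}
A circle sum $Z\#_\alpha Z'$ maps equivariantly to $\bC(\alpha)\cup\infty$. The two halves go to $0$ and $\infty$, and a collar $S^1_\alpha\times S^2\times(0,\infty)$ between them goes to $\bC(\alpha)-0$. The neck class is pulled back from a generator, and we fix its sign so that
$$\lambda(A)=\alpha e,\qquad\text{where $e$ is $0$ on $Z^\pi$ and $1$ on $(Z')^\pi$}.$$
In particular, an equivariant diffeomorphism between circle sums which matches their neck classes up to sign must preserve $\pm\alpha$.
\end{example}

The topological classification of pseudo-free cyclic actions is due to Wilczy\'nski \cite{W91,W94}. We need a special case, stated in terms of $\lambda$, and we include a proof by the method of Hambleton and Kreck \cite{HK}.

\begin{theorem}\label{thm:top}
Let $X$ and $X'$ be admissible actions of odd order $n$ on manifolds with zero Kirby--Siebenmann invariant. Suppose that their fixed points are identified by a bijection preserving the rotation numbers, and that $\phi\colon H^2(X;\bZ)\to H^2(X';\bZ)$ is an isometry with $\lambda'\circ\phi=\lambda$. Then $X$ and $X'$ are equivariantly homeomorphic.
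\end{theorem}

\begin{proof}
Let $W$ and $W'$ be the quotients of the complements of balls around the fixed points. Identify their boundaries by linear maps, and write $\bd$ for the common boundary. Choose a basis $y_1,\dots,y_r$ of $H^2(X;\bZ)$. By hypothesis, $y_l$ and $\phi(y_l)$ are the Chern classes of equivariant line bundles with equal weights. These bundles and the two coverings define maps
$$c\colon W\to\cB,\qquad c'\colon W'\to\cB,\qquad \cB=B\pi\times(\CP^\infty)^r.$$
Both are $3$-connected. They are homotopic on $\bd$, so we may assume that they agree there.

The group $H_4(\cB;\bZ)=H_4((\CP^\infty)^r;\bZ)$ is torsion free and is detected by products of classes of degree two. On the closed manifold $W'\cup_\bd -W$ these products take the values $(\phi y_l\cdot\phi y_m-y_l\cdot y_m)/n=0$. Its fundamental class therefore maps to zero in $H_4(\cB;\bZ)$. Regard $c$ as an inclusion. The only obstruction to deforming $c'$ into $W$, relative to $\bd$, lies in
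$$H^4(W',\bd;\pi_4(\cB,W))\cong\pi_4(\cB,W)\otimes_\Lambda\bZ\cong H_4(\cB,W;\bZ).$$
It is the image of that fundamental class, so it vanishes. We obtain a map $\Psi\colon W'\to W$ which is the identity on $\bd$ and an isomorphism on $\pi_1$ and $\pi_2$. The third homology of each universal cover is generated by the boundary spheres, subject to one relation. Hence $\Psi$ is a homotopy equivalence.

By duality the Whitehead torsion of $\Psi$ satisfies $\tau=-\bar\tau$. The group $\mathrm{Wh}(\pi)$ is torsion free with trivial involution \cite[\S 6]{Mil66}, so $\Psi$ is simple. Its normal invariant lies in
$$[W/\bd,G/TOP]\cong H^4(W,\bd;\bZ)\oplus H_2(W;\cy 2).$$
The first component vanishes because the signatures agree. Since $n$ is odd, the second is represented by some $z\in\pi_2(W)$. The value $w_2(z)$ is the difference of the Kirby--Siebenmann invariants of $W$ and $W'$. These vanish, again because $n$ is odd. The pinch map $W\to W\vee S^4\to W$ defined by $z$ and the non-zero element of $\pi_4(S^2)$ then has normal invariant $(0,z)$ (see \cite{KT} for these two facts). After composing with it, $\Psi$ has trivial normal invariant.

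Now $L_5^s(\Lambda)=0$ by Bak \cite{Bak}, and the topological surgery sequence is exact for finite fundamental groups \cite[Chapter 11]{FQ}. So $\Psi$ is homotopic, relative to $\bd$, to a homeomorphism. Lift this homeomorphism and extend it linearly over the balls.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:smoothable}]
Since $n$ is odd, we are in case (i) of Theorem A. Let $e\in V$ be $0$ on the first cancelling pair and $1$ on the second. It is isotropic and has order $n$. Write $e=\lambda(xA+yB)$, where $A,B$ is a basis with $A^2=B^2=0$ and $A\cdot B=1$. Then $2xy\equiv0$. As $n$ is an odd prime power, one of $x,y$ is a unit and the other is zero. We may thus assume that $\lambda(A)=\alpha e$ for a unit $\alpha$. Then $\lambda(B)$ is the unique isotropic vector which pairs to $1$ with $\alpha e$. The same description holds for $X(a,b;c,d;\alpha)$ by Example \ref{ex:neck}, so Theorem \ref{thm:top} applies.
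\end{proof}

\section{Equivariant Index and Wall Crossing}\label{sec:index}
In this section $(X,\pi)$ is a smooth admissible action of odd order, and $b^+(X)=1$.

\begin{definition}
A non-zero class $A\in H^2(X;\bZ)$ is \emph{free} if it is dual to a smoothly embedded $2$-sphere which is disjoint from its translates by all $g\neq 1$ in $\pi$.
\end{definition}

A free class has square zero, and the neck class of a circle sum is free. Freeness is preserved by equivariant diffeomorphisms, whether or not they preserve orientation.

Let $K\in H^2(X;\bZ)$ be characteristic. Since $\pi$ is cyclic, the action lifts to the spin$^c$ structure with Chern class $K$, uniquely up to a character. The index of the Dirac operator is a virtual representation $\Ind(D_K)$ of dimension $(K^2-\Sign(X))/8$. Let $(\kappa_i)=\lambda(K)$ be the weights of the determinant line. By the Lefschetz formula \cite{AB}, the character of $\Ind(D_K)$ at $t^l\neq1$ is
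\begin{equation}\label{eq:index}
\chi_K(\xi)=\pm\sum_i\frac{\xi^{\kappa_i/2}}{(\xi^{a_i/2}-\xi^{-a_i/2})(\xi^{b_i/2}-\xi^{-b_i/2})},\qquad\xi=\zeta^l.
\end{equation}
Here division by $2$ takes place modulo $n$. There are no further signs at the individual fixed points, because a rotation of odd order has a unique lift of odd order to $Spin(4)$.

The next proof is an equivariant form of the argument of Kronheimer and Mrowka for the Thom conjecture \cite{KM}. The use of chambers to obstruct diffeomorphisms goes back to Donaldson \cite{Don} and to Friedman and Morgan \cite{FM}.

\begin{theorem}\label{thm:wall}
Let $A,A'$ be free classes with $A\cdot A'>0$, and let $K$ be a characteristic class with $K\cdot A>0>K\cdot A'$. Then no character of $\pi$ has positive multiplicity in $\Ind(D_K)$. In particular, if $K^2=\Sign(X)-8$, then $|\chi_K(\xi)|=1$ for all $\xi\neq1$.
\end{theorem}

\begin{proof}
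The classes $A$ and $A'$ lie in the closure of one component of the positive cone. For a metric $g$, let $\omega_g$ be the self-dual harmonic form of square one in that component.

Add a small trivial handle to the sphere dual to $A$. This gives a torus $T$ with trivial normal bundle, disjoint from its translates. Choose invariant metrics $g_\ell$ which contain a flat cylinder $[0,\ell]\times S^1\times T$ around each translate of $T$, and which are independent of $\ell$ elsewhere.

The $L^2$-norm of the scalar curvature of $g_\ell$ does not depend on $\ell$. For any solution of the unperturbed Seiberg--Witten equations with Chern class $K$, the Weitzenb\"ock formula therefore bounds $\|F^+\|$ uniformly. Hence $\|F\|^2=2\|F^+\|^2-4\pi^2K^2$ is uniformly bounded. But the integral of $F$ over each copy of $T$ in the cylinder has absolute value $2\pi K\cdot A\neq0$, so $\|F\|^2$ grows at least linearly with $\ell$. For large $\ell$ there are no solutions.

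We next locate $\omega=\omega_{g_\ell}$. The class $A$ is represented by a form pulled back from the annulus $[0,\ell]\times S^1$, with $L^2$-norm $O(\ell^{-1/2})$. Thus $0<A\cdot\omega\to0$. The anti-self-dual parts of $A$ and $K$ have norms $A\cdot\omega$ and $((K\cdot\omega)^2-K^2)^{1/2}$. If $K\cdot\omega\leq0$, then
$$K\cdot A\leq(A\cdot\omega)\Big(K\cdot\omega+\sqrt{(K\cdot\omega)^2-K^2}\Big)\leq(A\cdot\omega)\sqrt{|K^2|},$$
which fails for large $\ell$. We have found an invariant metric $g$ with no solutions and with $K\cdot\omega_g>0$. In the same way, $A'$ gives an invariant metric $g'$ with no solutions and with $K\cdot\omega_{g'}<0$.

Suppose that some character has multiplicity $d\geq1$ in $\Ind(D_K)$. After changing the lift, it is the trivial character. Consider the invariant solutions modulo invariant gauge transformations, or equivalently the solutions on the orbifold $X/\pi$. This orbifold has $b_1=0$ and $b^+=1$, so the moduli space has formal dimension $2d-2\geq0$. Its Seiberg--Witten invariant, for a small perturbation, depends only on the sign of $K\cdot\omega$. The wall-crossing formula says that the two values differ by $\pm1$, which is the contribution of the link $\CP^{d-1}$ of the reducible solution (see \cite{KM}, and \cite{Bar24} for invariant solutions). But the metrics $g$ and $g'$ show that both values are zero. This contradiction proves the first statement.

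If $K^2=\Sign(X)-8$, it follows that $-\Ind(D_K)$ is an actual representation of dimension one.
\end{proof}

\section{The proofs of Theorems B and C}\label{sec:proofBC}
Consider a circle sum of two copies of $S^4(a,b)$. Number the fixed points so that $x_1,x_2$ lie in the first copy and the rotation numbers are $(a,b)$, $(a,-b)$, $(a,-b)$, $(a,b)$. Then $V$ has the basis
$$e=(0,0,1,1),\quad f=(0,1,0,1),\qquad\la e,e\ra=\la f,f\ra=0,\quad\la e,f\ra=\frac1{ab}.$$
The transposition of $x_2$ and $x_3$ preserves the rotation numbers and exchanges $e$ with $f$. If $\lambda(K)=2xe+2yf$, the sum in \eqref{eq:index} factors, and
\begin{equation}\label{eq:factor}
|\chi_K(\xi)|=\frac{|\xi^x-1|\,|\xi^y-1|}{|\xi^a-1|\,|\xi^b-1|}.
\end{equation}

\begin{proof}[The proof of Theorem B]
Let $A$ be the neck class of $X=X(a,b;\alpha)$, and let $B$ be the class with $B^2=0$ and $A\cdot B=1$. Define $A',B'$ in the same way for $X'=X(a,b;\beta)$. By Lemma \ref{lem:weights} and Example \ref{ex:neck},
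$$\lambda(A)=\alpha e,\quad\lambda(B)=\beta f,\qquad\lambda'(A')=\beta e,\quad\lambda'(B')=\alpha f.$$
Identify the fixed sets by transposing $x_2$ and $x_3$, and put $\phi(A)=B'$, $\phi(B)=A'$. Theorem \ref{thm:top} shows that $X$ and $X'$ are equivariantly homeomorphic.

Suppose that there is an equivariant diffeomorphism $X\to X'$, and that $\alpha\not\equiv\pm\beta$. The pullback of $A'$ is a primitive free class, and it is not $\pm A$ by Example \ref{ex:neck}. So it is $\pm B$, and both $A$ and $B$ are free. The class $K=2B-2A$ is characteristic, with $K^2=-8$ and $K\cdot A>0>K\cdot B$. Theorem \ref{thm:wall} and \eqref{eq:factor} give
$$|\xi^\alpha-1|\,|\xi^\beta-1|=|\xi^a-1|\,|\xi^b-1|\quad\text{for all }\xi.$$
Hence $\alpha\equiv\pm a$ or $\pm b$, by Lemma \ref{lem:franz}. Conversely, the two models coincide if $\alpha\equiv\pm\beta$. If $\alpha\equiv\pm a$ or $\pm b$, both are the product action of Example \ref{ex:hirz}.

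For $n\geq7$, take $a=b=1$, $\alpha=2$ and $\beta=(n+1)/2$. Then $\alpha\not\equiv\pm1,\pm\beta$. A diffeomorphism conjugating one subgroup to the other must send $t$ to $t^{\pm1}$, as the rotation numbers show. Replacing $t$ by $t^{-1}$ does not change the model $X(1,1;\beta)$, so no such diffeomorphism exists.
\end{proof}

\begin{proof}[The proof of Theorem \textup{C(i)}]
For $\alpha=1,2$, let $Y_\alpha$ be a non-spin circle sum $S^4(1,1)\#_\alpha S^4(1,1)$. It is diffeomorphic to $\CP^2\#\CPb$, and by Example \ref{ex:hirz} we can take $Y_1$ to be a holomorphic action on $F_n$. The primitive classes of square zero are $\pm A$ and $\pm B$, where now $A\cdot B=2$, and there is an isometry exchanging $A$ and $B$. We have $\lambda(A)=\alpha e$ and $\lambda(B)=(2/\alpha)f$. As before, Theorem \ref{thm:top} shows that $Y_1$ and $Y_2$ are equivariantly homeomorphic.

Since $2\not\equiv\pm1\pmod n$, an equivariant diffeomorphism would make $B$ a free class on $Y_1$. The class $K=2B-A$ is characteristic, with $K^2=-8$ and $K\cdot A>0>K\cdot B$. We would get $|\xi^{1/2}-1|\,|\xi^2-1|=|\xi-1|^2$ for all $\xi$, contrary to Lemma \ref{lem:franz}.
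\end{proof}

\begin{proof}[The proof of Theorem \textup{C(ii)}]
Let $n=p$ and $m=(p-1)/2$. Start with the holomorphic action $S^4(1,m)\#_1S^4(1,1)$ of Example \ref{ex:hirz}. Blow up the fixed point with weights $(1,m)$, then the new fixed point with weights $(1,m-1)$, and so on, $k-1$ times in all. The result is a holomorphic action $X_1=Z\#_1S^4(1,1)$, where $Z\cong(k-1)\CPb$ has rotation numbers
\begin{equation}\label{eq:Z}
(1,-m),\qquad(1,m-k+1),\qquad(m-j,\,1-m+j)\quad\text{for }0\leq j\leq k-2.
\end{equation}
For every other unit $\alpha$, choose a circle sum $X_\alpha=Z\#_\alpha S^4(1,1)$. By \eqref{eq:sum}, each $X_\alpha$ is diffeomorphic to $\CP^2\#k\CPb$.

The lattice $A^\perp/A=H^2(Z;\bZ)$ is odd. So $H^2(X_\alpha;\bZ)$ has a basis $A,B,C_1,\dots,C_{k-1}$ in which $B^2=0$, $A\cdot B=1$, and the $C_j$ are lifts of the exceptional classes orthogonal to $A$ and $B$. We use these bases to identify all the lattices, and we write $\lambda_\alpha$ for the weight map of $X_\alpha$.

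\medskip\noindent\emph{If $\alpha$ is a square, then $X_\alpha$ is equivariantly homeomorphic to $X_1$.}
The isometry $\theta=\lambda_\alpha^{-1}\lambda_1$ of the lattice modulo $p$ sends $A$ to $\alpha^{-1}A$. It induces the identity on $A^\perp/A$, because the weights of $C_j$ on $Z^\pi$ do not depend on $\alpha$, and an element of $e^\perp$ is determined modulo $e$ by its values on $Z^\pi$. By Theorem \ref{thm:top} it is enough to lift $\theta$ to an integral isometry.

Write $\alpha^{-1}\equiv r^2$. Choose $\gamma\in SL_2(\bZ)$ congruent to the identity modulo $2$ and to $\diag(r,r^{-1})$ modulo $p$. The square of $xA+yB+zC_1$ is the determinant of $M=\left(\begin{smallmatrix}2x&z\\ z&y\end{smallmatrix}\right)$. Thus $M\mapsto\gamma M\gamma^T$ defines an integral isometry $\psi$, fixing the other $C_j$. Modulo $p$ it sends $A$ to $\alpha^{-1}A$ and fixes $C_1$. So $\psi^{-1}\theta$ fixes $A$ and is the identity on $A^\perp/A$. Such an isometry has the form
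$$x\mapsto x+(x\cdot A)w-(x\cdot w)A-\tfrac12(w\cdot w)(x\cdot A)A,$$
with $w$ in the span of the $C_j$. It lifts to the integers, since we can represent $w$ by a vector with even coordinates.

\medskip\noindent\emph{If $\alpha\not\equiv\pm1$, the only primitive free classes on $X_\alpha$ are $\pm A$.}
Let $A'$ be another one, with its sign chosen so that $s=A\cdot A'>0$. Put $|w|^2=-w\cdot w$ on the rational span of the $C_j$. Then $A'=s(B+w+\frac12|w|^2A)$ for some $w$ in that span. Choose $c=\sum c_jC_j$, with every $c_j$ odd, such that $|w-c/2|^2\leq(k-1)/4$. Since $|c|^2\equiv k-1\pmod 8$, there is an integer $q$ for which the characteristic class $K=2B+c+2qA$ has
$$K^2=8q-|c|^2=-(k-1)-8=\Sign(X_\alpha)-8.$$
We have $K\cdot A=2$ and $K\cdot A'=s(|w-c/2|^2+K^2/4)<0$. By Theorem \ref{thm:wall}, $|\chi_K(\zeta)|=1$.

We now estimate \eqref{eq:index} directly. Put $\delta=|\zeta-1|<2\pi/p$. Let $\kappa_\pm$ be the weights of $K$ at the two fixed points of $S^4(1,1)$. Lemma \ref{lem:weights} gives $\alpha(\kappa_+-\kappa_-)\equiv K\cdot A=2$. The sum of these two terms therefore has absolute value
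$$|\zeta^{1/\alpha}-1|/\delta^2\geq|\zeta^2-1|/\delta^2>1.9/\delta.$$
For $0\leq j\leq k-1$ we have $|\zeta^{m-j}-1|\geq2\cos(\pi k/p)>1.9$. Using \eqref{eq:Z} and $p>10k$, we obtain
$$|\chi_K(\zeta)|>\frac{1.9}{\delta}-\frac{2}{1.9\,\delta}-\frac{k-1}{1.9^2}>\frac{0.84\,p}{2\pi}-0.28\,k>k.$$
This is a contradiction.

\medskip
Finally, suppose that $\alpha\not\equiv\pm\alpha'$. At least one of these is not $\pm1$, so an equivariant diffeomorphism between $X_\alpha$ and $X_{\alpha'}$ would match their neck classes up to sign. This is excluded by Example \ref{ex:neck}. The non-zero squares modulo $p$ give at least $(p-1)/4$ values of $\pm\alpha$, including $\pm1$, and the proof is complete.
\end{proof}

\end{document}
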